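# The genera of vertex-transitive polyhedra and the uniqueness of the Grünbaum polyhedron

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

A *polyhedron* is a connected closed surface in $\mathbb R^3$ made of finitely many convex polygons, any two of which are disjoint or meet in a common vertex or edge. As in [GSW], adjacent faces are not coplanar, except in auxiliary subdivisions. A polyhedron is *vertex-transitive* if its group of Euclidean symmetries is transitive on its vertices. We write $\mathfrak g$ for the genus, and $T,O,I$ for the tetrahedral, octahedral and icosahedral rotation groups.

**Known results.** Genera 0 and 1 occur. Grünbaum and Shephard [GS] found examples of genus 3 (group $T$), 5 and 7 (group $O$), and 11 and 19 (group $I$). The two later examples listed in [GSW, L] have genus 5 and 11. The first of these is the Grünbaum polyhedron, which realizes the regular Fricke–Klein map.

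Gévay, Schulte and Wills [GSW, Theorem 4.1] proved that there are only finitely many types with $\mathfrak g\ge2$, and that their symmetry group is $T$, $O$ or $I$. They conjectured that only the Grünbaum polyhedron is combinatorially regular.

Leopold [L, Theorems 1.1 and 1.2] proved that for $\mathfrak g\ge 2$ the group is simply transitive on the vertices, and that the genus 3 example is the only type with group $T$. That paper leaves $O$ and $I$ open. The topological restrictions of Tucker quoted in [L, §2] allow, for instance, genera 11, 13, 16, 17 for $O$ and 21, 29, 37 for $I$. (I have not been able to consult Leopold's dissertation on this subject, so the comparison here is with [GSW] and [L].)

**New results.**

**Theorem A.** *Consider vertex-transitive polyhedra of genus $\mathfrak g\ge2$.*

1. *The genera that occur with symmetry group $O$ are exactly $5$, $7$ and $12$.*
2. *The genera $11,19,30,31$ occur with symmetry group $I$. Any other genus occurring with $I$ satisfies $\mathfrak g\ge40$ and $\mathfrak g\equiv0,1,10,11$ or $19\pmod{30}$.*

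*Consequently, the genera below $40$ of vertex-transitive polyhedra are exactly*
$$0,\ 1,\ 3,\ 5,\ 7,\ 11,\ \mathbf{12},\ 19,\ \mathbf{30},\ \mathbf{31}.$$

The three values in bold are not on the previous list, which contained no positive even genus. I do not decide whether some genus $\ge40$ occurs.

Call a polyhedron *rotary* if its orientation-preserving combinatorial automorphisms are transitive on directed edges. This includes the combinatorially regular and the chiral ones. The next theorem proves the conjecture of [GSW] in a stronger form.

**Theorem B.** *A rotary vertex-transitive polyhedron of genus at least $2$ is combinatorially isomorphic to the Grünbaum polyhedron.*

## 2. Preliminaries

Let $G\in\{O,I\}$ act simply transitively on the vertex set $Gv$ of a polyhedron $M$. The group preserves the inside of $M$, and hence its orientation. No cell is $G$-invariant, so $0\notin M$.

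An *$n$-fold ray* is a ray from $0$ whose stabilizer has order $n>1$. For each $n$, the group is transitive on such rays. Let $\nu_n$ be the number of points of $M$ on one of them.

**Lemma 1.** *A point of $M$ on an $n$-fold ray is either the centre of a face perpendicular to the ray, with stabilizer of order $n$, or, for $n=2$, the midpoint of an edge reversed by the half-turn. All the numbers $\nu_n$ have the same parity.*

*Proof.* The smallest cell containing the point is invariant under the stabilizer of the ray, and no vertex is fixed. This gives the first claim.

A small sphere about the point is divided by $M$ into two invariant discs. Each contains one of the two fixed points of the rotation. So the ray crosses $M$, and $\nu_n$ is odd exactly when $0$ is inside $M$. ∎

**Reduced form.** We use Leopold's maximal triangulation and edge labels [L]. The faces can be subdivided equivariantly by diagonals so that each is of one of two kinds:

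- a *free triangle*, with trivial stabilizer;
- a *cap*, that is, a regular $n$-gon centred on an $n$-fold ray, with $n\ge3$.

We then call $M$ *reduced*. A small displacement of $v$, transported by $G$, keeps these faces planar and keeps $M$ embedded. So we may take $v$ generic. No edge is a diagonal of a square or pentagon formed by an orbit about one axis, since it would cross a rotated copy of itself.

**Lemma 2.** *For generic $v$, no two adjacent faces of a reduced surface are coplanar.*

*Proof.* Take the ends of the common edge and one more vertex of each face, say $g_1v,\dots,g_4v$. Their cross-ratio on the circumsphere is a rational function of $v\in\mathbb{CP}^1$. If it is real on an open set, it is a constant different from $0,1,\infty$.

In that case, whenever two of the four points coincide, a third coincides with them. So every pair of the $g_i$ lies in a triple contained in a coset of a ray stabilizer. Two such triples share a pair, so all four elements lie in one coset. One of the two faces is a free triangle, and it now has a forbidden diagonal as an edge. ∎

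Let $W$ be the reflection group with rotation subgroup $G$. The next fact is standard.

**Lemma 3.** *Let $v$ lie on no mirror of $W$. Then $\operatorname{conv}(Gv)$ is combinatorially a snub cube or snub dodecahedron. Its faces are one cap on each ray of order at least $3$, and the triangles $\{r_1w,r_2w,r_3w\}$, where $w\in Wv\setminus Gv$ and the $r_i$ are the reflections in the walls of the chamber of $w$.*

*Proof.* The caps maximize the height along their rays. The vector $N$ with $\langle N,w-r_iw\rangle=1$ for $i=1,2,3$ lies in the chamber of $w$. Hence $\langle N,uw\rangle$ strictly decreases as a reduced word $u$ is lengthened on the left. Its maximum over odd $u$ is therefore attained exactly at $r_1,r_2,r_3$. These faces form a closed surface, so there are no others. ∎

## 3. Octahedral symmetry

Let $G=O$, let $M$ be reduced, and let $v=(x,y,z)$ be generic. After reflecting $M$ if necessary, $0<x<y<z$. We prove that $\mathfrak g\in\{0,5,7,12\}$.

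### 3.1 Labels, the link and the dual graph

The directed edge $(gv,hv)$ has *label* $g^{-1}h$. Write $\bar g=g^{-1}$, and define rotations by their values at $(x,y,z)$:
$$a=(-y,x,z),\qquad b=(z,y,-x),\qquad c=(x,-z,y),$$
$$p=(z,x,y),\quad q=(-y,z,-x),\quad r=(-y,-z,x),\quad s=(-z,x,-y).$$
The first three are counterclockwise quarter-turns about $e_3,e_2,e_1$. The other four are counterclockwise rotations of order 3 about $(1,1,1)$, $(-1,1,1)$, $(1,-1,1)$, $(-1,-1,1)$.

Let $t_1,\dots,t_6$ be the half-turns about $(0,1,1)$, $(1,0,1)$, $(-1,0,1)$, $(1,1,0)$, $(0,-1,1)$, $(-1,1,0)$. Every label is one of these thirteen rotations or an inverse, and we name edge orbits accordingly.

Let $[g,h]$ be the orbit of the triangle $(v,gv,ghv)$. The three edges of a free triangle lie in different orbits. Indeed, two equal labels would give a cap or a diagonal of a square, and two inverse labels would make the third label trivial.

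It follows that an edge orbit of order 3 or 4 that occurs in $M$ lies in exactly two face orbits. A half-turn edge orbit lies in exactly one, because the half-turn exchanges the two faces at the edge.

Let $D$ be the multigraph whose nodes are the face orbits and whose edges are the edge orbits of order 3 or 4. The closed orientable surface $M/G$, with its single vertex removed, retracts onto $D$. Hence **$D$ is connected and has even cycle rank**.

If there are $\tau$ orbits of free triangles, Euler's formula gives
$$\mathfrak g=6\tau+2\nu_3+3\nu_4-11.\tag{1}$$

A plane cutting $v$ off from the other vertices meets $M$ in a simple closed polygon, the *link*. Denote the point of this plane in direction $gv-v$ by $g$. The orbit $[g,h]$ contributes the segments
$$\{g,gh\},\qquad\{\bar g,h\},\qquad\{\bar h,\overline{gh}\}.$$
By Lemma 3, the link lies in the convex pentagon with consecutive vertices $a,t_1,\bar p,p,\bar a$.

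**Lemma 4.**

1. *Neither $[a,c]$ nor $[b,a]$ occurs.*
2. *If $[p,a]$ occurs, the edge $t_1$ does not. If $[q,a]$ occurs, the edge $p$ does not.*
3. *None of the following pairs occurs together: $[\bar b,a]$ and $[b,p]$; $[\bar s,q]$ and $[q,r]$; $[\bar s,q]$ and $[a,q]$.*

*Proof.* If the link contains a diagonal of the pentagon, the rest of the link lies on one side of it. We have $ac=ba=p$ and $qa=t_1$. Parts 1 and 2 follow from this table.

| Orbit | Diagonal it contributes | Points separated |
|---|---|---|
| $[a,c]$ | $\{a,p\}$ | $\bar a,\ \bar p$ |
| $[b,a]$ | $\{\bar a,\bar p\}$ | $a,\ p$ |
| $[p,a]$ | $\{a,\bar p\}$ | $p,\ t_1$ |
| $[q,a]$ | $\{\bar a,t_1\}$ | $a,\ p$ |

For part 3, note that $\bar sq=qr=p$. It suffices to show that $\{a,b\}$ crosses $\{p,\bar b\}$, and that $\{\bar p,\bar q\}$ crosses both $\{p,q\}$ and $\{\bar a,q\}$.

Put $\hat g=gv-v$. The points $a,p$ lie strictly on one side of the line $b\bar b$, since $\hat a,\hat p$ have second coordinate $x-y<0$. The points $p,\bar p,\bar a$ lie strictly on one side of the line $q\bar q$, since the corresponding vectors have inner products $2(x-z)$, $2(x-y)$, $-2y$ with $(-1,1,1)$.

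A vertex of the pentagon is not in the convex hull of other link points. So each of the three quadruples is in strictly convex position throughout $0<x<y<z$, and the pairing into diagonals is constant. At $v=(1,2,3)$ we have
$$10\hat a+7\hat b=10\hat p+9\hat{\bar b},\qquad 13\hat p+12\hat q=26\hat{\bar p}+9\hat{\bar q},\qquad 13\hat{\bar a}+17\hat q=26\hat{\bar p}+16\hat{\bar q}.$$
These relations exhibit the three crossings. ∎

### 3.2 An additive invariant of edges

For $g$ of order $n\in\{3,4\}$, let $\Pi_g$ be the filled regular polygon with vertices $v,gv,\dots$, oriented in this order. Let $m_j(g)$ be the algebraic intersection number of a $j$-fold ray with the sum of the $24/n$ images of $\Pi_g$. Put
$$\kappa(g)=(m_4-m_2,\ m_3-m_2).$$
Then $\kappa(\bar g)=-\kappa(g)$. Put also $\kappa(t_i)=0$. By Lemma 1, the label of a square cap has $\kappa=\pm(1,0)$, and that of a triangular cap has $\kappa=\pm(0,1)$.

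**Lemma 5.** *If the free orbit $[g,h]$ occurs, then $\kappa(g)+\kappa(h)-\kappa(gh)$ is a sum of one term $\pm(1,1)$ for each half-turn among $g,h,gh$.*

*Proof.* Add the 24 oriented triangles. Subtract the polygon orbits of $g$ and $h$ and add that of $gh$, omitting half-turns. The result is a 2-cycle in $\mathbb R^3\setminus\{0\}$, so it has the same intersection number with every ray.

By Lemma 1, the triangles miss the 3-fold and 4-fold rays. They cross each 2-fold ray once for each half-turn label. Taking differences gives the claim. ∎

**Lemma 6.** *We have $\kappa(a)=(1,0)$, $\kappa(c)=(-1,1)$, $\kappa(p)=(0,1)$, and*
$$\kappa(b)\in\{(1,0),(-1,-2),(-1,1)\},\qquad \kappa(q)\in\{(0,1),(-2,-1)\},$$
$$\kappa(r)\in\{(-2,-1),(2,-1),(2,2)\},\qquad \kappa(s)\in\{(2,-1),(2,2),(-2,-2)\}.$$
*Moreover,*
$$\kappa(r)=(-2,-1)\Rightarrow\kappa(b)\ne(1,0),\qquad \kappa(s)=(-2,-2)\Rightarrow\kappa(q)\neq(0,1).\tag{2}$$

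*Proof.* For a counterclockwise polygon at positive height, $m_j$ is $j/n$ times the number of $j$-fold rays meeting it.

*Squares.* Let the square have height $h>0$ and a vertex with transverse coordinates of absolute values $\alpha,\beta$. It meets four 2-fold rays if $h(\alpha+\beta)<\alpha^2+\beta^2$, and otherwise none. It meets four 3-fold rays if $2h\max(\alpha,\beta)<\alpha^2+\beta^2$, and otherwise none.

The second condition implies the first. So the successive values of $\kappa$ are $(1,0),(-1,-2),(-1,1)$. This gives the claims for $a,b,c$. Also, $\kappa(b)=(1,0)$ means $y(x+z)>x^2+z^2$, which implies $y>(x+z)/2$ and hence $y^2>xz$.

*Triangles.* After sign changes, the vertices are the cyclic shifts of $(\alpha,\beta,\gamma)$ with $\alpha+\beta+\gamma>0$. The inner normals of the cone over the triangle are the cyclic shifts of
$$(A,B,C)=(\alpha^2-\beta\gamma,\ \beta^2-\gamma\alpha,\ \gamma^2-\alpha\beta).$$
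Besides its own ray, the triangle can meet only the cyclic shifts of $(1,1,0)$, $(1,0,0)$ and $(1,1,-1)$. The respective conditions are:

- all pairwise sums of $A,B,C$ are positive;
- $A,B,C$ are positive;
- $A,B,C$ satisfy the strict triangle inequalities.

Each condition implies the preceding one. So the successive values of $\kappa$ are $(0,1),(-2,-1),(2,-1),(2,2)$.

For $p$, use $(x,y,z)$. Here $A+B<0$.

For $q$, use $(-x,y,z)$. Here $A<0$. The first value occurs only if $x^2+y^2<z(y-x)$, which implies $z>x+y$.

For $r$, use $(x,-y,z)$. All pairwise sums are positive, and the second value occurs only if $y^2<xz$.

For $s$, we have $(A,B,C)=(x^2+yz,\ y^2+xz,\ z^2-xy)$, all positive. If $z>x+y$, the value is $(2,-1)$ or $(2,2)$. If $z<x+y$, the height is negative, and
$$A+B-C>z(x+y-z)>0,$$
$$A+C-B=z^2-y^2+(y-x)(z-x)>0,$$
$$B+C-A=y^2-x^2+(z+x)(z-y)>0.$$
So the value is then $(-2,-2)$. The implications (2) follow. ∎

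### 3.3 The possible triangles

In $O\cong S_4$, the quarter-turns and the $t_i$ are odd. So the labels of a free triangle have orders $(2,3,4)$, $(2,2,3)$, $(3,4,4)$ or $(3,3,3)$.

**One half-turn.** By Lemmas 5 and 6, up to orientation, the labels of order 4 and 3 have invariants
$$(1,0),(0,1)\qquad\text{or}\qquad(1,0),(-2,-1)\qquad\text{or}\qquad(-1,-2),(0,1).\tag{3}$$
By (2), these two labels are adjacent in the graph $K$ consisting of the 4-cycle $a,p,b,q$ and a pendant edge joining $r$ to $a$. The products are
$$ap=qa=pb=bq=t_1,\quad pa=ar=t_2,\quad aq=t_3,\quad bp=t_4,\quad ra=t_5,\quad qb=t_6.\tag{4}$$

**Two half-turns.** The third label has $\kappa=\pm(2,2)$. Call an edge with this invariant *long*. The long edge is either $r$, with half-turns among $t_1,t_3,t_4$, or $s$, with half-turns among $t_1,t_2,t_6$.

Project along the 3-fold axis. The three points $t_iv$ become an equilateral triangle, and $v$ lies on its circumcircle. The triangle formed by $v$ and the two points farthest from it contains the centre, which Lemma 1 forbids. The nearest point is $t_1v$, so the triangle uses $t_1$. In particular, **at most one orbit with two half-turns occurs**.

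**No half-turn.** Call these orbits *ordinary*. There are sixteen, one for each of the factorizations
$$p=ac=ba=cb,\quad q=ab=b\bar c=\bar ca,\quad r=a\bar b=\bar bc=ca,\quad s=a\bar c=\bar ba=\bar c\bar b,$$
$$p=qr=\bar sq=r\bar s,\qquad s=rq.$$
Lemma 4(1) removes two of them. The condition $\kappa(gh)=\kappa(g)+\kappa(h)$ then leaves the following.

| Orbit | Product | Necessary condition |
|---|---|---|
| $[c,b]$ | $p$ | $\kappa(b)=(1,0)$ |
| $[a,\bar c]$ | $s$ | $\kappa(s)=(2,-1)$ |
| $[a,b]$ | $q$ | $\kappa(b)=(-1,1)$ |
| $[a,\bar b]$ | $r$ | $(\kappa(b),\kappa(r))=((-1,1),(2,-1))$ or $((-1,-2),(2,2))$ |
| $[\bar b,a]$ | $s$ | $(\kappa(b),\kappa(s))=((-1,1),(2,-1))$ or $((-1,-2),(2,2))$ |
| $[q,r]$ | $p$ | $\kappa(q)=(-2,-1)$, $\kappa(r)=(2,2)$ |
| $[\bar s,q]$ | $p$ | $\kappa(q)=(-2,-1)$, $\kappa(s)=(-2,-2)$ |
| $[r,\bar s]$ | $p$ | $\kappa(r)=(-2,-1)$, $\kappa(s)=(-2,-2)$ |

Edges with invariant $(-1,1)$ or $(2,-1)$ lie only in ordinary triangles.

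If $c$ occurs, both $[c,b]$ and $[a,\bar c]$ occur. The second orbit on $s$ is then $[\bar b,a]$, which gives conflicting values of $\kappa(b)$. So $c$ does not occur.

An edge with invariant $(2,-1)$ now has only one available face orbit, so it does not occur. After that, the same holds for $b$ with invariant $(-1,1)$. Thus only the last five orbits remain, and each has exactly one long edge.

### 3.4 Assembling the triangles

*Two ordinary orbits cannot share a long edge.* There are two possible pairs. In both, $\kappa(q)=(-2,-1)$, and we show that $q$ has no second face orbit. It cannot carry a cap.

- **$[a,\bar b]$ and $[q,r]$.** Since $\kappa(b)=(-1,-2)$, (3) excludes $[b,q]$ and $[q,b]$. Lemma 4 excludes $[q,a]$ and $[\bar s,q]$. Finally, $[a,q]$ would close the proper subcycle $a,r,\bar q,t_3$ of the link.
- **$[\bar s,q]$ and $[r,\bar s]$.** Here (2) and (3) exclude $[b,q]$ and $[q,b]$. Lemma 4 excludes $[q,a]$, $[a,q]$ and $[q,r]$.

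So an ordinary orbit shares its long edge with the unique orbit having two half-turns. Conversely, the neighbour in $D$ of an orbit with two half-turns must be ordinary.

Hence $D$ has at most one node of degree 3, and its cycle rank is at most 1. The rank is even, so $D$ is a tree. Its chains of degree 2 nodes correspond to paths in $K$. The edge $r$ carries no cap.

**Case 1: there is no ordinary orbit.** Then $D$ is a chain between two caps, corresponding to a path of length $\tau\in\{1,2,3\}$ in the 4-cycle. The caps have the same order exactly when $\tau=2$. By (1), $\mathfrak g\in\{0,5,7,12\}$.

In the other cases, two disjoint paths in $K$ start at the two non-long edges of the ordinary orbit and end at caps.

**Case 2: the ordinary orbit is $[r,\bar s]$.** By (2), only $a$ and $p$ can carry caps. The paths are therefore $r,a$ and the trivial path $p$. So $\tau=3$, $\nu_3=\nu_4=1$ and $\mathfrak g=12$.

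**Case 3: the ordinary orbit is one of the other four.** The paths start at opposite vertices of the 4-cycle, so each has length at most 1. The one starting at $b$ or $q$ has length 1, since the invariant of that edge excludes a cap. If the other path is trivial, again $\mathfrak g=12$.

Otherwise, since $t_1$ is already used, (4) leaves the pair $[p,a],[q,b]$ and the pair $[a,q],[b,p]$. The first pair contradicts Lemma 4(2). The second uses both $t_3$ and $t_4$, so the long edge is $s$. The ordinary orbit is then $[\bar b,a]$ or $[\bar s,q]$, contradicting Lemma 4(3).

This proves the restriction in Theorem A(1).

## 4. Icosahedral symmetry

**Lemma 7.** *For $G=I$ we have $\nu_5\le2$ and $\nu_3\le3$, and they are not both at least $2$.*

*Proof.* Take $M$ reduced and $v$ generic. For $n=3,5$, the number $\nu_n$ counts the $n$-gonal caps through $v$, and these have distinct axes.

Project radially to the unit sphere. Let $XYZ$ be the chamber containing $v$, with angles $36^\circ,60^\circ,90^\circ$, and put $\rho=|XY|\approx37.38^\circ$.

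Consider an $n$-gonal cap through $v$ with centre $u$. Its inradius has tangent $\tan|uv|\cos(\pi/n)$. The distance from $u$ to the nearest 2-fold pole has tangent $\tan\rho\,\cos(\pi/n)$. By Lemma 1 the cap misses that pole, so $|uv|<\rho$.

For $n=5$, take the chambers at $u$ and their mirror images in the walls opposite $u$. For $n=3$, take the same, and add the mirror images of the second set in their hypotenuses. In each case the union contains the open disc of radius $\rho$ about $u$. Indeed, each boundary wall leaves a point at distance at least $\rho$ from $u$ at an obtuse angle, $108^\circ$ or $120^\circ$, to the direction of $u$.

Thus $u\in\{X,X'\}$ or $u\in\{Y,Y',Y''\}$, where

- $X'$ is the reflection of $X$ in $YZ$;
- $Y'$ is the reflection of $Y$ in $XZ$;
- $Y''$ is the reflection of $Y'$ in $XY$.

This gives the two bounds. Since $|X'Y''|\approx79.19^\circ>2\rho$, it remains to exclude simultaneous caps about $X'$ and $Y'$.

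In the gnomonic projection centred at $X'$, the pentagon misses $Z$ only if $\angle X'vZ>54^\circ=\angle X'YZ$. So $v$ lies inside the circle through $X',Z,Y$, in the circular segment cut off by $ZY$. That segment has angle $36^\circ$ at $Z$. Returning to the sphere, we get
$$\tan\angle YZv<\cos|XZ|\tan36^\circ=\frac1{2\cos36^\circ}.$$
The same argument for a cap about $Y'$ gives
$$\tan\angle XZv<\cos|YZ|\tan60^\circ=2\cos36^\circ.$$
The two angles sum to $90^\circ$, so the product of their tangents is 1. This is a contradiction. ∎

If $M/I$ has genus $\mathfrak h$, the Riemann–Hurwitz formula gives
$$\mathfrak g=60\mathfrak h+15\nu_2+20\nu_3+24\nu_5-59.$$
By Lemmas 1 and 7, $(\nu_3,\nu_5)$ is one of $(0,0)$, $(2,0)$, $(0,2)$, $(1,1)$, $(3,1)$, and $\nu_2$ has the same parity. These cases give $\mathfrak g\equiv1,11,19,0,10\pmod{30}$ respectively, with $\mathfrak g\ge40$ in the last. This proves the restriction in Theorem A(2).

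## 5. Polyhedra of genus 12 and 30

We drill $|G|/2$ tunnels through a snub polytope.

**The vertices.** Let $R$ be the cuboctahedron ($G=O$) or icosidodecahedron ($G=I$), with unit vertices on the 2-fold rays. Its edges form equatorial regular polygons, with angular step $\theta=60^\circ$ or $36^\circ$. Any two equatorial planes meet in a 2-fold axis.

In this section $x,y,z$ denote vertices of $R$. Two equators cross at each vertex $y$, at an acute angle $\omega$. The triangular faces occupy the acute sectors.

Choose unit tangents $e,e'$ to these equators so that, seen from outside, $e'$ is $e$ turned right through $\omega$. Call $y$ an *apex* of the first equator and a *base* of the second. Along an equator the triangular faces alternate between left and right, so apexes and bases alternate.

Let $d$ be $e$ turned left through an angle $\eta>0$, and replace $y$ by the two points $y\pm\varepsilon d$. We first fix $\eta$ small, with $\omega+\eta<90^\circ$, and then take $\varepsilon$ small. The resulting points form one free $G$-orbit. Their convex hull $S$ is described by Lemma 3.

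On an oriented equator with left unit normal $N$ and unit tangents $e_u$, the two points at a vertex $u$ are
$$u^\pm=u\pm\varepsilon(\cos\psi\;e_u+\sin\psi\;N),$$
where $\psi=\eta$ at an apex and $\psi=\omega+\eta$ at a base.

**The tunnels.** For consecutive vertices $x,y,z$ of an equator, with $y$ an apex, let $U_y$ be the union of the tetrahedra
$$K_1=x^+z^-y^+z^+,\qquad K_2=x^+z^-z^+x^-,\qquad K_3=x^+z^-x^-y^-.$$
The half-turn about $y$ exchanges $K_1$ and $K_3$ and preserves $K_2$. The family of all $U_y$ is $G$-invariant, and $U_y$ tends to the triangle $xyz$ as $\varepsilon\to0$.

*(i) The three tetrahedra meet face to face.* Measure height along $y$. Since $\cos(\omega+\eta)>0$, the points $x^+,z^-$ have the same height, $x^-,z^+$ are lower, and $y^\pm$ are higher.

In the coordinates along $(e_y,N)$, the point $x^+$ has signs $(-,+)$, and $z^-$ has the opposite coordinates. The points $y^+,z^+$ have signs $(+,+)$, and $x^-,y^-$ have signs $(-,-)$.

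So the horizontal and vertical planes through the common edge $x^+z^-$ put $y^+,z^+,x^-,y^-$ in four consecutive quadrants. This proves (i).

*(ii) Two tunnels on one equator meet at most in an edge $z^+z^-$.* Their limit triangles are disjoint or share one base $z$. In the second case, project to the equatorial plane along $z^+-z^-$. The tunnels project into two sectors that meet only at $z$.

*(iii) Tunnels on different equators meet only in vertices.* Their limit triangles can meet only on a common 2-fold ray. The vertex $y$ on that ray is an apex of one equator and a base of the other, so the triangles can meet only at $y$.

Let the tunnels be $U_y$ and $U'$, where $U'$ has limit triangle $yuw$. For small $\varepsilon$, $K_2$ misses $U'$. Put $\mu=\tan(\theta/2)$ and $\mu'=\tan\theta$. Up to positive factors, and for a fixed sign $\sigma$,
$$x-y=-e-\mu y,\quad z-y=e-\mu y,\quad u-y=\sigma e'-\mu y,\quad w-y=\sigma e'-\mu'y.$$
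Define a linear form by $f(y)=-1$, $f(e)=\mu/2$ and $f(e')=-2\sigma\mu'$. It is positive on the first two vectors and negative on the last two. For small $\eta$ it is also negative on $-d$.

So for small $\varepsilon$, the plane $f=f(y^+)$ strictly separates the other vertices of $K_1$ from the other vertices of $U'$. Thus $K_1\cap U'=\{y^+\}$. This holds for both signs $\sigma$, so the half-turn about $y$ gives $K_3\cap U'=\{y^-\}$. This proves (iii).

**The surface.** The cap of $S$ over a face of $R$ uses, at each corner, the point displaced towards the centre of that face. Along $xy$, the triangular cap uses $x^+,y^-$ and the other cap uses $x^-,y^-$. The face of $S$ between them is $x^+x^-y^-$. By symmetry $y^+z^+z^-$ is also a face of $S$.

These two disjoint triangles lie on $\partial U_y$. The other six triangles of $\partial U_y$ form an annulus:
$$x^+y^+z^+,\quad x^+x^-z^+,\quad x^-z^+z^-,\quad x^-y^-z^-,\quad x^+y^-z^-,\quad x^+y^+z^-.$$
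None of the six transverse edges of the annulus lies in a face of $S$. So the open annulus lies in the interior of $S$. By (i)–(iii), the open annuli are embedded and pairwise disjoint.

Replace each such pair of triangles of $\partial S$ by its annulus. This adds $|G|/2$ handles to a sphere and introduces no new vertices. The surface is reduced and $G$-invariant. After the perturbation of Lemma 2, it is a vertex-transitive polyhedron of genus 12 for $O$ and of genus 30 for $I$.

## 6. A polyhedron of genus 31

We first build a two-shell surface of genus 19, of the kind found in [GS]. We then add twelve handles, twisted as in Schönhardt's polyhedron.

**The vertices.** On each edge of a regular dodecahedron, mark the two points at a small distance $\lambda$ from its ends. They form a free $I$-orbit. Move one of them by $\varepsilon$ perpendicular to the mirror containing its edge, and transport this motion by $I$. We fix $\lambda$ first and then take $\varepsilon>0$ small.

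The ten points of a face $F$ become two regular pentagons in distinct parallel planes. Call the upper (outer) one $U_0,\dots,U_4$ and the lower one $L_0,\dots,L_4$. Choose the sense of rotation about the axis of $F$ so that $U_i$ has argument $72^\circ i$ and $L_i$ has argument $72^\circ i-\gamma$. For small $\lambda$ we have $0<\gamma<36^\circ$.

The convex hull $A_F$ of these ten points is an antiprism, with lateral faces $U_{i-1}L_iU_i$ and $L_iU_iL_{i+1}$.

The points $U_i,L_{i+1}$ come from one edge $E$ of the dodecahedron. Let $T_E$ be the tetrahedron spanned by $L_i,U_i,L_{i+1}$ and the image of $L_i$ under the half-turn reversing $E$. Both faces containing $E$ give the same tetrahedron.

**These twelve antiprisms and thirty tetrahedra meet face to face.** Disjointness persists under small perturbations. So does strict separation of the remaining vertices by a plane through a common vertex or edge. There are four cases.

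- *Two antiprisms.* At $\varepsilon=0$ they are disjoint, or they share an edge and their other vertices are strictly separated by a plane through it.
- *Two tetrahedra.* Those on disjoint edges are disjoint for small $\lambda$. Let $e_1,e_2,e_3$ be the unit edge directions at a corner, taken as origin. With suitable numbering, the $j$th tetrahedron has, at $\varepsilon=0$, the vertices $\lambda e_j$, $\lambda e_{j+1}$ and two vertices near the far end of its edge. Seen from the common vertex $\lambda e_2$, the first two have limiting directions $e_1-e_2,\ e_1$ and $e_3-e_2,\ e_2$. The linear form with values $1,-1,-2$ on $e_1,e_2,e_3$ separates these strictly.
- *$T_E$ and $A_F$ with $E\not\subset F$.* At $\varepsilon=0$, at most one vertex of $T_E$ lies in $F$, and the others are strictly below its plane. So the two meet at most in a common vertex.
- *$T_E$ and $A_F$ with $E\subset F$.* They share the face $L_iU_iL_{i+1}$, whose plane tends to that of $F$. The antiprism lies above this plane, because $U_i$ is higher than the lower pentagon and projects outside it. The fourth vertex of $T_E$ lies strictly below.

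**The surface of genus 19.** The boundary of the union has 24 pentagons and 120 triangles. A vertex is $U_0$ in one antiprism and $L'_0$ in an adjacent one, with $L_1=U'_{-1}$. Its link is the single cycle
$$L_0,\ U_{-1},\ U_1,\ L_1,\ U'_0,\ m,\ L'_1,\ L'_{-1},$$
where $m$ is the fourth vertex of the tetrahedron on $L'_0U'_0L'_1$. So the boundary is a connected surface with Euler characteristic $60-240+144=-36$, and it has genus 19.

**The handles.** In each $A_F$, replace the two pentagons by the band of ten triangles
$$U_iL_{i-2}L_{i-1},\qquad U_iU_{i+1}L_{i-1}\qquad(i\bmod5).$$
Its transverse edges are not edges of $A_F$, so the open band lies in the interior of $A_F$. It remains to show that the band is embedded.

A plane strictly between the pentagons cuts the band in a closed polygon $Q_0P_0Q_1P_1\cdots$, with $Q_i\in U_iL_{i-2}$ and $P_i\in U_iL_{i-1}$. Since $144^\circ+\gamma<180^\circ$, the $Q_i$ are off the axis and form a regular pentagon.

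The vectors $P_i-Q_i$ and $Q_{i+1}-P_i$ are positive multiples of $L_{i-1}-L_{i-2}$ and $U_{i+1}-U_i$. So the polygon turns at $P_i$ through the positive angle $144^\circ+\gamma<180^\circ$. Hence the congruent triangles $Q_iP_iQ_{i+1}$ stand outwards on the sides of the pentagon.

Let their base angles be $\varphi_1$ at $Q_i$ and $\varphi_2$ at $Q_{i+1}$. Since $\varphi_1+\varphi_2<180^\circ$, we can choose
$$\max(72^\circ,\varphi_2)<\varphi<\min(180^\circ,\ 252^\circ-\varphi_1).$$
From each $Q_{i+1}$ draw the exterior ray making angle $\varphi$ with $Q_{i+1}Q_i$. These rays divide the exterior of the pentagon into five convex regions, with base angles $252^\circ-\varphi$ and $\varphi$. Each region contains one triangle, which meets the rays only at its base vertices. So every section is a simple polygon, and the band is embedded.

We obtain an $I$-invariant surface of genus $19+12=31$, with 60 vertices and 240 triangles, twelve at each vertex. Lemma 2 makes adjacent faces non-coplanar.

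By [GSW, Theorem 4.1], the full symmetry groups of the examples of genus 12, 30 and 31 are $O$, $I$ and $I$. Together with §§3–4 and the known results quoted in §1, this proves Theorem A. ∎

## 7. Proof of Theorem B

We use two published results.

- **[CD]** There are no chiral maps of genus 3. The only rotary map of genus 5 and type $\{3,8\}$ is the Fricke–Klein map. No rotary map of genus 7 has type $\{3,9\}$, $\{4,6\}$ or $\{5,5\}$.
- **[BCV, Corollary 1.2]** Suppose a finite group factors as $\Gamma=GC$, with $G\cong A_5$, $C$ cyclic and core-free, and $G\cap C=1$. Then either $G$ is normal in $\Gamma$, or $\Gamma\cong\mathrm{PSL}(2,11)$ and $|C|=11$.

Let $M$ be rotary of type $\{k,l\}$, so that $l$ faces, all $k$-gons, meet at each vertex. We do not subdivide $M$. Each face meets $k(l-2)$ distinct other faces, and there are $|G|l/k$ faces. Hence
$$k^2(l-2)<|G|\,l.\tag{5}$$

**The group $T$.** By [L], $M$ is the genus 3 example of [GS]. It is not regular [GSW, §4], and it is not chiral by [CD].

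**The group $O$.** Euler's formula reads $l(k-2)/k=(\mathfrak g+11)/6$. Theorem A and (5) leave $\{3,8\}$ and $\{6,4\}$ in genus 5, and $\{3,9\}$, $\{4,6\}$, $\{5,5\}$ in genus 7. By [CD], it suffices to exclude $\{6,4\}$.

In that case there are 16 hexagons. Their orbits have size 24, 12 or 8, so all are centred on 3-fold rays. The four hexagons at $v$ have four different axes. So each of $\Pi_p,\Pi_q,\Pi_r,\Pi_s$ is inscribed in a face, and by Lemma 1 it meets no rotation axis except its own. This persists for nearby generic $v$, contradicting Lemma 6.

**The group $I$.** Let $\Gamma$ be the group of orientation-preserving automorphisms. Then $\Gamma=GC$, where $C=\langle\sigma\rangle$ is the stabilizer of $v$ and $\sigma$ rotates the edges at $v$ by one step. The subgroup $C$ is core-free, since $\Gamma$ is faithful on vertices. A rotation of order $n$ in $G$ fixes exactly $2\nu_n$ points of $M$.

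*Suppose $\Gamma\cong\mathrm{PSL}(2,11)$.* Then $k\in\{3,5,6,11\}$. The elements of order 2 form one conjugacy class, with centralizer of order 12, so each reverses six edges. If $k$ is odd, then $\nu_2=3$, while $\nu_3=0$ or $\nu_5=0$.

The elements of order 3 form one class, with centralizer of order 6. If $k=6$, each fixes two faces, so $\nu_3=1$, while $\nu_5=0$. Both cases contradict Lemma 1.

*So $G$ is normal in $\Gamma$.* Conjugation gives a homomorphism $\Gamma\to\operatorname{Aut}(G)=S_5$. It is injective on $C$, since $C$ is core-free, so $l\le6$. If $l=3$, the face angles at a vertex sum to at most $2\pi$, which forces $\mathfrak g\le1$. Thus $l\in\{4,5,6\}$.

The labels at $v$ form one orbit under conjugation by $\sigma$. Let $g$ be one of them, and let $\iota\in\Gamma$ reverse the edge $\{v,gv\}$. Then $\rho=\sigma\iota$ generates the stabilizer of a face.

All faces have $G$-stabilizers of the same order $n$. So $\nu_3=0$ or $\nu_5=0$, and by Lemma 1 all the $\nu_j$ are even. Let $j$ be the order of $\rho$ in $\Gamma/G\cong C$. Then $k=nj$, and $G$ has $l/j$ orbits of faces. If $n>1$, each of these orbits contributes 1 to $\nu_n$.

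*Case 1: $g$ is not an involution.* Inversion permutes the labels without fixed points and commutes with $\sigma$. So $l$ is even, $\sigma^{l/2}$ inverts $g$, and $\iota=g\sigma^{l/2}$.

If $l=4$, there is one face orbit. Parity gives $n=1$, so the type is $\{4,4\}$ and $\mathfrak g=1$.

If $l=6$, then $j=3$, and we may take $\sigma$ to act as $(123)(45)$. Odd permutations exchange the two classes of 5-cycles in $A_5$, and a 5-cycle is conjugate to its inverse in $A_5$. So the element $g$ inverted by $(45)$ is a 3-cycle $(i\,4\,5)^{\pm1}$. Then $\iota$ acts as $(i\,4)$ or $(i\,5)$, and $\rho$ acts as a 5-cycle. Hence $15\mid k$, contradicting (5).

*Case 2: $g$ is an involution.* Then $\iota=g$, there is one face orbit, and the edges contribute $l$ to $\nu_2$. Parity excludes $n=3$ and $n=5$. For $n=2$ it forces $l=5$ and $k=10$, contradicting (5).

So $n=1$ and $k=l$ is even. Since $\mathfrak g\ge2$, we get $k=l=6$. Let $\sigma$ act as $(123)(45)$. Its orbits of length 6 on the involutions of $A_5$ are represented by $(12)(34)$ and $(14)(25)$. In the first case $\rho$ acts as a 4-cycle, although it has order 6.

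In the second case, consecutive labels such as $(14)(25)$ and $(25)(34)$ have a product of order 3. So the midpoints of consecutive edges of a face subtend an angle of $60^\circ$ or $120^\circ$ at the origin. The six midpoints form a convex hexagon not containing the origin, and the angles subtended by the sides of such a polygon sum to less than $360^\circ$. This is a contradiction.

Hence $G=O$, and $M$ realizes the Fricke–Klein map. ∎

## References

- **[BCV]** M. Bachratý, M. Conder, G. Verret, *Skew product groups for monolithic groups*, arXiv:1905.00520.
- **[CD]** M. Conder, P. Dobcsányi, *Determination of all regular maps of small genus*, J. Combin. Theory Ser. B 81 (2001), 224–242.
- **[GS]** B. Grünbaum, G. C. Shephard, *Polyhedra with transitivity properties*, C. R. Math. Rep. Acad. Sci. Canada 6 (1984), 61–66.
- **[GSW]** G. Gévay, E. Schulte, J. M. Wills, *The regular Grünbaum polyhedron of genus 5*, Adv. Geom. 14 (2014); arXiv:1212.6588.
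- **[L]** U. Leopold, *Vertex-transitive polyhedra of higher genus, I*, Discrete Comput. Geom. 57 (2017); arXiv:1502.07497.
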